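\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Uniqueness and spin lifetime in graphene]{Uniqueness and sharp spin lifetime
bounds for a spinorial drift-diffusion model for graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first spinorial drift-diffusion model of Zamponi and J\"ungel is analyzed without
the regularity and smallness conditions that were needed so far. Global weak solutions
are shown to be continuous for positive times and unique for all initial spin vectors
of vanishing mean oscillation in the closed physical range, which includes pure states.
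The spin vector decays exponentially for every domain and every applied voltage.
If $K$ denotes the maximal doping divided by the squared Debye length, the largest
possible spin lifetime lies between $K/4+1$ and $K/4+2$, and it equals $K/4+4/3+o(1)$
as $K\to\infty$. Finally, it is proved that the second model of the same authors does
not preserve the physical range.
\end{abstract}

\maketitle

\section{Introduction}

Near a Dirac point, the electrons in graphene carry a (pseudo-)spin which is coupled
to their momentum. Their macroscopic state is the matrix
$n_0\sigma_0+\vec n\cdot\vec\sigma$, where $n_0$ is the particle density, $\vec n$
is the spin vector, $\sigma_0$ is the unit matrix, and $\vec\sigma$ is the vector of
Pauli matrices. This matrix is positive semidefinite exactly when $|\vec n|\le n_0$,
with equality for pure states. A transport model should preserve this range, determine
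the state from its initial value, and predict how long a spin polarization survives.

Several spin drift-diffusion systems for semiconductors have been analyzed.
Two-component models are treated in \cite{Gli08}. For the matrix model of Possanner and
Negulescu \cite{PoNe11}, bounded weak solutions were constructed in \cite{JNS15},
and exponential decay was proved under smallness conditions in \cite{HoJu20} and, with
velocity saturation, in \cite{Zam14}. For graphene, Zamponi and J\"ungel \cite{ZaJu13}
derived two quasilinear models, called QSDE1 and QSDE2. The strongest results on QSDE1
known to us are those of that paper. A global weak solution exists if the initial spin
vector $\vec n_I\in H_0^1(\Omega)^3$ satisfies $\sup|\vec n_I|/n_I^0<1$, where $n_I^0$
is the initial particle density. It is unique in the class
$L^\infty(0,T;W^{1,4}(\Omega))^3$, to which the constructed solution was not shown to
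belong \cite[Theorem 3]{ZaJu13}. The spin vector decays exponentially if the
electric potential $V$ has small $\na V$ or small $\Delta V$, or if $\sup\Delta V<0$
\cite[Theorem 5, Proposition 7]{ZaJu13}. We remove these restrictions.

First, we prove that QSDE1 has exactly one weak solution whenever
$|\vec n_I|\le n_I^0$ and $\vec n_I$ has vanishing mean oscillation
(Theorem \ref{thm.uni}). This covers all data of \cite{ZaJu13}, as well as pure
states, at which the diffusion matrix has only a logarithmic modulus of continuity.
Continuity of the solutions follows by adapting the regularity theory of
\cite{GiSt82,Tro10,Wie92}. Two solutions are then compared by means of two functionals.
One is a weighted $L^2$ distance, in the spirit of J\"ager and Kaul \cite{JaKa79}.
The other is a Hellinger-type distance, related to Gajewski's method \cite{Gaj94},
which controls the pure states.

Second, we show that every weak solution satisfies
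$$
  \|\vec n(t)\|_{L^\infty(\Omega)}\le c\big(1+(1+K)|\Omega|\big)
  e^{-4t/(K+8)}\|\vec n_I\|_{L^\infty(\Omega)},\qquad
  K=\lambda_D^{-2}\|C\|_{L^\infty(\Omega)},
$$
where $C$ is the doping profile, $\lambda_D$ the Debye length, and $c$ an absolute
constant (Theorem \ref{thm.long}). The rate is independent of the domain, of the
applied voltage, and of the initial data. It is also close to the best possible one.
The supremum $\tau^*(K)$ of the spin lifetimes over all devices satisfies
$$
  \frac K4+1\le\tau^*(K)\le\frac K4+2,\qquad
  \tau^*(K)=\frac K4+\frac43+o(1)\quad\mbox{as }K\to\infty
$$
(Theorem \ref{thm.opt}). Large values of $K$ are relevant; the diode simulated in
\cite{ZaJu13} has $K=10^3$. The lower bounds come from trapping potentials. That
confinement slows down spin relaxation is known in physics \cite{KiKi00,MaCh00}.
The upper bounds come from $L^p$ estimates with $p$ close to one, in which the spin
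dissipation outweighs the effect of the drift. Their proof uses the helical
derivatives of micromagnetics \cite{DIP20,Mel14} and suitable null Lagrangians.
For $p=2$, the required inequality follows from Frank's formula; see
\cite[Lemma 1]{LiMe20}. Calibration by null Lagrangians is a classical method;
see \cite{DMSS26} for its use for chiral magnets.

Third, the simulations in \cite{ZaJu13} suggested that the bound $|\vec n|<n_0$
persists in the fully coupled model QSDE2. We show that this fails for some smooth
data (Proposition \ref{prop.second}).

We leave two questions open. One is the exact value of $\tau^*(K)$ at finite $K$.
The other is uniqueness for merely bounded data, which we obtain only if the coupling
constant $\lambda$ of the model is small. For a similar question on scalar quasilinear
equations, see \cite{AuBe26}.

Section \ref{sec.model} contains the equations and their reformulation.
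The results on QSDE1 are stated and proved in Section \ref{sec.anal}, and
Section \ref{sec.second} deals with QSDE2.

\section{Modeling}\label{sec.model}

\subsection{The first model}

Let $\Omega\subset\R^2$ be a bounded domain with $\pa\Omega\in C^{1,1}$, and let
$\Omega_T=\Omega\times(0,T)$. We write $\pa_s=\pa/\pa x_s$ for $s=1,2$ and $\pa_3=0$,
and we sum over the repeated index $s=1,2,3$. The standard basis of $\R^3$ is
$(\vec e_s)$, the norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $c>0$ is a generic
constant. In vector notation, the model QSDE1 is
\begin{align}
  &\pa_t n_0=\diver J_0,\quad J_0=\na n_0+n_0\na V,\quad
  -\lambda_D^2\Delta V=n_0-C(x), \label{eq.n0}\\
  &\pa_t\vec n=\pa_s\vec J_s+\vec F,\quad
  \vec F=\vec n\wedge\na V-2\vec n+b_s\pa_s\vec n-\vec b\,\pa_sn_s, \label{eq.n}\\
  &\vec J_s=\pa_s\vec n+\vec b\wedge\pa_s\vec n+\vec n\,\pa_sV-2\vec e_s\wedge\vec n
  +n_s\vec b-(\vec b\cdot\vec n)\vec e_s, \nonumber
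\end{align}
with the conditions
\begin{equation}\label{bic}
  n_0=n_D,\ \ \vec n=0,\ \ V=V_D\quad\mbox{on }\pa\Omega,\qquad
  n_0(0)=n_I^0,\ \ \vec n(0)=\vec n_I\quad\mbox{in }\Omega.
\end{equation}
Here $\vec b=\vec b[\vec n/n_0]$, where $\lambda>0$ and
$$
  \vec b[\vec v]=\lambda\Phi(|\vec v|)\vec v,\qquad
  \Phi(y)=\frac1{y^2}\Big(1-\frac{y}{\operatorname{artanh}y}\Big),\quad 0<y<1.
$$
We set $\Phi(0)=1/3$ and $\Phi(y)=1/y$ for $y\ge1$. Then $\vec b$ is continuous on
$\R^3$ and $|\vec b[\vec v]|\le\lambda\min\{1,|\vec v|\}$. Moreover,
$\Phi\in C^1([0,1))$ and $(1-y)\Phi'(y)\to0$ as $y\nearrow1$. Hence, for each $\eta>0$,
the function $|\Phi'(y)|-\eta y/(1-y^2)$ is bounded from above on $[0,1)$.
An integration gives a constant $c_\eta>0$, independent of $\lambda$, such that for
$|\vec v|,|\vec u|\le1$,
\begin{equation}\label{modulus}
  |\vec b[\vec v]-\vec b[\vec u]|\le\lambda\big(\eta\ell+c_\eta|\vec v-\vec u|\big),
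  \qquad \ell=\lim_{\eps\searrow0}\frac12
  \bigg|\log\frac{1+\eps-|\vec u|^2}{1+\eps-|\vec v|^2}\bigg|\in[0,\infty].
\end{equation}

For the particle density and the potential, we assume as in \cite{ZaJu13} that, for
all $T>0$ and some $q>2$,
\begin{align*}
  &n_D\in H^1(0,T;H^2(\Omega))\cap H^2(0,T;L^2(\Omega))\cap L^\infty(\Omega_T),\quad
  \textstyle\inf_{\pa\Omega\times(0,T)}n_D>0,\\
  &n_I^0\in H^1(\Omega)\cap L^\infty(\Omega),\quad \textstyle\inf_\Omega n_I^0>0,\quad
  n_I^0=n_D(0)\ \mbox{on }\pa\Omega,\\
  &V_D\in L^\infty(0,T;W^{2,q}(\Omega))\cap H^1(0,T;H^1(\Omega)),\quad
  0\le C\le\lambda_D^2K,
\end{align*}
where $K\ge0$ is a constant. By \cite{Gaj85} and \cite[Theorem 2]{ZaJu13},
problem \eqref{eq.n0}, \eqref{bic} has a unique weak solution $(n_0,V)$, and
$0<m\le n_0\le M$ and $\na V,\Delta V\in L^\infty(\Omega_T)$ hold on each $\Omega_T$.
The function $n_0-n_D$ solves the heat equation with a source in $L^2(\Omega_T)$ and
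an initial value in $H_0^1(\Omega)$, so $n_0\in C([0,T];H^1(\Omega))$.
The Poisson equation gives
\begin{equation}\label{K}
  \Delta V\le K.
\end{equation}

For a time interval $(t_0,T)$, let
$\W=L^2(t_0,T;H_0^1(\Omega))\cap H^1(t_0,T;H^{-1}(\Omega))$. A {\em weak solution}
is a function $\vec n$ that belongs to $\W^3$ on every interval $(0,T)$, solves
\eqref{eq.n} in the sense of distributions, and satisfies $\vec n(0)=\vec n_I$ and
$|\vec n|\le n_0$.

\subsection{Reformulation with helical derivatives}

The operators $D_s\vec u=\pa_s\vec u-\vec e_s\wedge\vec u$ are skew-adjoint. They satisfy
$D_s(f\vec u)=fD_s\vec u+\vec u\,\pa_sf$ and
$\pa_s(\vec u\cdot\vec w)=D_s\vec u\cdot\vec w+\vec u\cdot D_s\vec w$. In particular,
$$
  |\na|\vec u||^2\le|D\vec u|^2:=D_s\vec u\cdot D_s\vec u
  =|\na\vec u|^2+2\vec u\cdot\curl\vec u+2|\vec u|^2.
$$
The last expression is called $G[\vec u]$ in \cite{ZaJu13}. With $\vec v=\vec n/n_0$,
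equation \eqref{eq.n} is equivalent to
\begin{equation}\label{eq.D}
  \pa_t\vec n=D_s\vec{\mathcal J}_s,\quad
  \vec{\mathcal J}_s=D_s\vec n+\vec b\wedge D_s\vec n+\vec n\,\pa_sV
  =n_0(D_s\vec v+\vec b\wedge D_s\vec v)+J_{0s}\vec v.
\end{equation}
Indeed, expanding the double vector products and using $b_s\vec n=n_s\vec b$, one finds
$\vec{\mathcal J}_s=\vec J_s+\vec e_s\wedge\vec n$ and
$\vec e_s\wedge\vec{\mathcal J}_s=\curl\vec n-\vec F$. We use repeatedly that
$\vec b\wedge D_s\vec n$ is orthogonal to $D_s(f\vec n)$ for every scalar function $f$.
We also need the scalar equation
\begin{equation}\label{eq.k}
  \pa_tk=\diver(\na k+k\na V).
\end{equation}

\begin{lemma}\label{lem.chain}
Let $n_0\vec v,\,n_0\vec u\in\W^3$ solve \eqref{eq.D}, and let $n_0\varrho\in\W$ solve
\eqref{eq.k}. Put $\mathbf v=(\vec v,\vec u,\varrho)$ and $\mathbf n=n_0\mathbf v$.
Let $\Psi(\mathbf v)$ be a $C^2$ function with $\Psi(0)=0$ and $\Psi'(0)=0$, which is
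invariant under simultaneous rotations of $\vec v$ and $\vec u$. Assume that
$n_0\Psi(\mathbf n/n_0)$ has bounded second derivatives on a closed convex set containing
the values of $(n_0,\mathbf n)$. Then
\begin{align*}
  \frac{d}{dt}\int_\Omega n_0\Psi\,dx=-\int_\Omega n_0\Big(
  &D_s\Psi_{\vec v}\cdot\big(D_s\vec v+\vec b[\vec v]\wedge D_s\vec v\big)\\
  &+D_s\Psi_{\vec u}\cdot\big(D_s\vec u+\vec b[\vec u]\wedge D_s\vec u\big)
  +\na\Psi_\varrho\cdot\na\varrho\Big)dx.
\end{align*}
\end{lemma}

\begin{proof}
The functions $\Psi-\Psi'\cdot\mathbf v$ and $\Psi'$ belong to
$L^2(t_0,T;H_0^1(\Omega))$. By mollification in time, the left-hand side equals
$\langle\pa_tn_0,\Psi-\Psi'\cdot\mathbf v\rangle+\langle\pa_t\mathbf n,\Psi'\rangle$.
We insert the equations and use
$\pa_s(\Psi-\Psi'\cdot\mathbf v)=-\mathbf v\cdot\pa_s\Psi'$. The terms containing $J_0$
add up to
$J_{0s}\big(\vec v\cdot(\vec e_s\wedge\Psi_{\vec v})
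+\vec u\cdot(\vec e_s\wedge\Psi_{\vec u})\big)$, which is zero by the rotation invariance.
\end{proof}

If $\Psi=f(\sigma)$ with $\sigma=(|\vec v|^2,|\vec u|^2,\varrho)$, the terms with
$\vec b$ drop out. Denoting the partial derivatives of $f$ by subscripts, we obtain
\begin{equation}\label{chain}
  \frac{d}{dt}\int_\Omega n_0f\,dx=-\int_\Omega n_0\Big(\sum_{i,j}f_{ij}
  \na\sigma_i\cdot\na\sigma_j+2f_1|D\vec v|^2+2f_2|D\vec u|^2\Big)dx.
\end{equation}

\section{Analysis for the first model}\label{sec.anal}

\subsection{Existence and uniqueness of solutions}

A function on $\Omega$ is said to be in VMO if, after extension by zero, its mean
oscillation on $B_r(x)$ tends to zero as $r\to0$, uniformly in $x\in\R^2$.
This holds for continuous functions on $\overline\Omega$ that vanish on $\pa\Omega$.
By the Poincar\'e inequality, it also holds for functions in $H_0^1(\Omega)$.

\begin{theorem}\label{thm.uni}
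Let $\vec n_I$ be measurable with $|\vec n_I|\le n_I^0$. Then there exists a global
weak solution, and every weak solution is continuous in
$\overline\Omega\times(0,\infty)$. If $\vec n_I\in\mathrm{VMO}$, in particular if
$\vec n_I\in H_0^1(\Omega)^3$, the weak solution is unique. Furthermore, there is an
absolute constant $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, uniqueness holds
without the VMO condition.
\end{theorem}

The proof relies on the following comparison of $|\vec v|^2$ with a scalar solution.

\begin{lemma}\label{lem.reg}
Let $\vec n=n_0\vec v$ be a weak solution and $0\le t_0<T$. Let $k=n_0\varrho\in\W$ be
the solution to \eqref{eq.k} with $\varrho(t_0)=|\vec v(t_0)|^2$. Then
$|\vec v|^2\le\varrho\le1$, and $\vec n$ is continuous in
$\overline\Omega\times(t_0,T)$ and vanishes on $\pa\Omega$. If
$\vec n(t_0)\in\mathrm{VMO}$, then
$$
  \big\|\varrho(t)-|\vec v(t)|^2\big\|_\infty\to0\quad\mbox{as }t\searrow t_0.
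$$
\end{lemma}

\begin{proof}
We may assume that $t_0=0$.

{\em Step 1: Comparison.} Since $n_0$ also solves \eqref{eq.k}, the maximum principle
gives $0\le k\le n_0$. Identity \eqref{chain} with $f=((\sigma_1-\sigma_3)^+)^3$ yields
$|\vec v|^2\le\varrho$. We quote two properties of the scalar equation \eqref{eq.k}, whose
drift is bounded. The solution $k$ is continuous in $\overline\Omega\times(0,T]$ and
vanishes on $\pa\Omega$ \cite[Chapter III, Theorem 10.1]{LSU68}, and it satisfies the
Gaussian bound \cite{Aro68}
\begin{equation}\label{gauss}
  k(x,t)\le\frac ct\int_\Omega e^{-|x-y|^2/(ct)}k(y,0)\,dy.
\end{equation}
As $|\vec n|^2\le Mk$, it follows that $\vec n$ tends to zero at
$\pa\Omega\times(0,T]$.

{\em Step 2: Decay of small oscillations.} The function $U=(n_0,\vec n,k)$ takes values
in the compact convex set $\{m\le n_0\le M,\ |\vec n|\le n_0,\ 0\le k\le n_0\}$ and solves
\begin{equation}\label{eq.U}
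  \pa_tU=\pa_s\big(A(U)\pa_sU+f_s\big)+g,\qquad |f_s|\le c,\quad |g|\le c(1+|\na U|).
\end{equation}
Here $A(U)$ is the identity plus the skew-symmetric map $\vec b\wedge{}$ on the spin
components, and it depends continuously on $U$. For $z=(x,t)$ and
$Q_r(z)=B_r(x)\times(t-r^2,t)\subset\Omega_T$, let $U_{z,r}$ be the mean of $U$ on
$Q_r(z)$ and
$$
  \mathcal E(z,r)=\bigg(\frac1{|Q_r|}\int_{Q_r(z)}|U-U_{z,r}|^2\bigg)^{1/2}+\sqrt r.
$$
We claim that there exist $\theta,\eps_0\in(0,1)$ such that $\mathcal E(z,r)\le\eps_0$
implies $\mathcal E(z,\theta r)\le\frac12\mathcal E(z,r)$.

Fix $\theta\le1/4$, to be chosen below, and suppose that the implication fails for
$(z_j,r_j)$ with $\eps_j=\mathcal E(z_j,r_j)\to0$. Along a subsequence,
$U_{z_j,r_j}\to\bar U$. The functions
$W_j(y,t)=(U(x_j+r_jy,t_j+r_j^2t)-U_{z_j,r_j})/\eps_j$ have quadratic mean at most one
on $Q_1=Q_1(0)$. They solve a system of the form \eqref{eq.U}, whose bounded
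coefficients converge in measure to $A(\bar U)$ and whose lower-order terms satisfy
$|f_s|\le c\sqrt{r_j}$ and $|g|\le cr_j(1+|\na W_j|)$. By the Caccioppoli inequality and
the Aubin--Lions lemma, a subsequence converges strongly in $L^2(Q_{1/2})$ to a solution
of $\pa_tW=A(\bar U)\Delta W$. Interior estimates for this system with constant
coefficients bound the quadratic mean oscillation of $W$ on $Q_\theta$ by $c_0\theta$,
where $c_0$ depends only on $\lambda$. Thus
$\limsup\mathcal E(z_j,\theta r_j)/\eps_j\le c_0\theta+\sqrt\theta$. This is a
contradiction if $c_0\theta+\sqrt\theta<1/2$, and the claim follows.

For $z'\in Q_{r/2}(z)$, we have $\mathcal E(z',r/2)\le4\mathcal E(z,r)$. We iterate the
claim at each Lebesgue point $z'$ and sum the differences of consecutive means.
This gives
\begin{equation}\label{epsreg}
  \mathcal E(z,r)\le\eps_0/4\quad\Longrightarrow\quad
  \|U-U_{z,r}\|_{L^\infty(Q_{r/2}(z))}\le c\,\mathcal E(z,r).
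\end{equation}

{\em Step 3: Interior continuity.} Testing \eqref{eq.D} with scalar multiples of
$\vec n$ shows that
$$
  (\pa_t-\Delta)|\vec n|^2=-2|D\vec n|^2+\na V\cdot\na|\vec n|^2+2|\vec n|^2\Delta V.
$$
The same identity holds for $n_0$ and $k$, with $\na$ in place of $D$. Consequently,
$(\pa_t-\Delta)|U|^2+|\na U|^2\le c$ in the sense of distributions.

Fix $z\in\Omega_T$, and let $\Gamma$ be the backward heat kernel with pole $z$. We test
this inequality with $\Gamma$ times a cut-off function that equals one near $z$. Since
$U$ is bounded, $\Gamma|\na U|^2$ is integrable on some $Q_R(z)$. Hence its integral
over $Q_r(z)$ tends to zero as $r\to0$. For each $\delta\in(0,1)$, the rescaled functions
$U_r(y,t')=U(x+ry,t+r^2t')$ therefore satisfy $\na U_r\to0$ in
$L^2(B_1\times(-1,-\delta))$. By \eqref{eq.U}, also $\pa_{t'}U_r\to0$ in
$L^2(-1,-\delta;H^{-1}(B_1))$. The Aubin--Lions lemma and the boundedness of $U$ imply
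that every sequence $U_{r_j}$ with $r_j\to0$ has a subsequence converging in $L^2(Q_1)$
to a constant. Thus $\mathcal E(z,r)\to0$.

For fixed $r$, the quantity $\mathcal E(z,r)$ is continuous in $z$. Applying
\eqref{epsreg} at a slightly later time, we see that $U$ has arbitrarily small essential
oscillation in neighborhoods of $z$. So $U$ is continuous in $\Omega_T$. Together with
Step 1, this proves the continuity of $\vec n$.

{\em Step 4: Behavior at the initial time.} Let $\vec n(0)\in\mathrm{VMO}$,
$x_j\in\Omega$, and $t_j=r_j^2\to0$. It suffices to show that $\varrho-|\vec v|^2$,
evaluated at $(x_j,t_j)$, tends to zero along a subsequence. We may assume that
$\vec n(x_j+r_j\,\cdot,0)$, extended by zero, converges in $L^2_{\rm loc}(\R^2)$ to a
constant vector $\vec a$. Put $R_j=\operatorname{dist}(x_j,\pa\Omega)/r_j$.

If $(R_j)$ is bounded, the rescaled data vanish on subsets of a fixed ball whose measure
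is bounded from below. Hence $\vec a=0$. Since $k(0)\le|\vec n(0)|$, estimate
\eqref{gauss} gives $k(x_j,t_j)\to0$, as required.

Otherwise, we may assume that $R_j\to\infty$. Since $n_0(0)\in H^1(\Omega)$, the
Poincar\'e inequality shows that $n_0(x_j+r_j\,\cdot,0)$ converges in
$L^2_{\rm loc}(\R^2)$ to a constant $a_0\ge m$, along a subsequence. Let
$\bar U=(a_0,\vec a,|\vec a|^2/a_0)$ and $W_j(y,t)=U(x_j+r_jy,r_j^2t)-\bar U$. We test
the rescaled system \eqref{eq.U} with $\varphi^2W_j$, where
$\varphi(y)=(e^{-|y|}-e^{-R_j})^+$. As $|\na\varphi|\le\varphi+e^{-R_j}$ on $B_{R_j}$,
Young's inequality gives
$$
  \frac{d}{dt}\int\varphi^2|W_j|^2dy\le c\int\varphi^2|W_j|^2dy
  +c\big(R_j^2e^{-2R_j}+r_j^2\big).
$$
The integral tends to zero at $t=0$, so $W_j\to0$ in $L^2(B_1\times(0,1))$ by Gronwall's
lemma. Now \eqref{epsreg} and the continuity of $U$ give $U(x_j,t_j)\to\bar U$. The
function $\varrho-|\vec v|^2=k/n_0-|\vec n|^2/n_0^2$ vanishes at $\bar U$, which
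completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.uni}]
{\em Step 1: Existence.} We argue by a fixed point, as in \cite{ZaJu13}. Given
$\vec\rho\in L^2(\Omega_T)^3$, replace $\vec b$ by $\vec b[\vec\rho/n_0]$ in the first
expression for $\vec{\mathcal J}_s$ in \eqref{eq.D}. The resulting linear problem
satisfies a G\aa rding inequality uniformly in $\vec\rho$. It has a unique solution,
which is bounded in $\W^3$ independently of $\vec\rho$. The solution map is compact in
$L^2(\Omega_T)^3$ by the Aubin--Lions lemma, and it is continuous because $\vec b$ is
bounded and continuous. Schauder's theorem gives a solution $\vec n=n_0\vec v$ to
\eqref{eq.D}.

Let $\psi\ge0$ be a convex $C^2$ function on $[0,\infty)$ that vanishes exactly on
$[0,1]$ and is affine for large arguments. Lemma \ref{lem.chain} applies to
$\Psi=\psi(|\vec v|)$ and yields
$$
  \frac{d}{dt}\int_\Omega n_0\psi\,dx=-\int_\Omega n_0\Big(\psi''|\na|\vec v||^2
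  +\frac{\psi'}{|\vec v|}\big(|D\vec v|^2-|\na|\vec v||^2\big)\Big)dx\le0.
$$
Hence $|\vec v|\le1$. Repeating the construction on consecutive time intervals gives a
global weak solution. The continuity of weak solutions is part of Lemma \ref{lem.reg}.

{\em Step 2: Estimate near pure states.} Let $n_0\vec v$ and $n_0\vec u$ be weak solutions
that agree at time $t_0$, and put $\vec w=\vec v-\vec u$. For $t_1>t_0$, let
$\|\cdot\|$ be the norm of $L^2(\Omega\times(t_0,t_1);n_0\,dxdt)$. We apply \eqref{chain}
to the convex function
$$
  f=\big(\sqrt{1+\eps-\sigma_1}-\sqrt{1+\eps-\sigma_2}\big)^2,\qquad\eps>0.
$$
With $q=((1+\eps-\sigma_2)/(1+\eps-\sigma_1))^{1/2}$, we have $f_1=q-1$ and
$f_2=q^{-1}-1$. Writing $X=|D\vec v|$ and $Y=|D\vec u|$, we have
$$
  f_1X^2+f_2Y^2=(q^{1/2}X-q^{-1/2}Y)^2-(X-Y)^2.
$$
Since $f\ge0$ and $f=0$ at time $t_0$, it follows that
$\|q^{1/2}X-q^{-1/2}Y\|\le\|X-Y\|\le\|D\vec w\|$. Where $q\ge1$,
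$$
  X\log q\le(q^{1/2}-q^{-1/2})X\le|q^{1/2}X-q^{-1/2}Y|+|X-Y|.
$$
Where $q\le1$, the same bound holds for $Y|\log q|$. We let $\eps\to0$ and use Fatou's
lemma. With $\ell$ from \eqref{modulus} and the convention $\infty\cdot0=0$, this gives
$\|\ell\min\{X,Y\}\|\le2\|D\vec w\|$.

Choose $\eta=1/(8\max\{1,\lambda\})$ in \eqref{modulus} and set $L=2\lambda^2c_\eta^2$.
Then $\mu=|\vec b[\vec v]-\vec b[\vec u]|\min\{X,Y\}$ satisfies
\begin{equation}\label{mu}
  \|\mu\|^2\le\tfrac18\|D\vec w\|^2+L\big\||\vec w|\,|D\vec v|\big\|^2.
\end{equation}

{\em Step 3: A weighted distance.} Let $\varrho$ be as in Lemma \ref{lem.reg}, and put
$Z=\varrho-|\vec v|^2\in[0,1]$ and $\delta=1/(32L(2+\lambda)^2)$. We claim that
\begin{equation}\label{claim}
  Z\le\delta\ \mbox{ in }\Omega\times(t_0,t_1)\quad\Longrightarrow\quad\vec w(t_1)=0.
\end{equation}
On $[0,\delta]$, the polynomial $\Theta(Z)=1-2LZ+LZ^2/(2\delta)$ satisfies
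$\frac12\le\Theta\le1$, $L\le-\Theta'\le2L$, and $\Theta''=L/\delta$. Define
$\vec R_s=\vec b[\vec v]\wedge D_s\vec v-\vec b[\vec u]\wedge D_s\vec u$.
Lemma \ref{lem.chain} with $\Psi=\Theta(Z)|\vec w|^2$ gives
$\frac{d}{dt}\int_\Omega n_0\Psi\,dx=-\int_\Omega n_0I\,dx$, where
\begin{align*}
  I&=2\Theta\,D_s\vec w\cdot(D_s\vec w+\vec R_s)
  +2\Theta'\pa_sZ\,\vec w\cdot(2D_s\vec w+\vec R_s)\\
  &\phantom{xx}{}-2\Theta'|\vec w|^2|D\vec v|^2+\Theta''|\vec w|^2|\na Z|^2.
\end{align*}
We can write $\vec R_s$ in two ways:
$$
  \vec R_s=\vec b[\vec v]\wedge D_s\vec w+(\vec b[\vec v]-\vec b[\vec u])\wedge D_s\vec u
  =\vec b[\vec u]\wedge D_s\vec w+(\vec b[\vec v]-\vec b[\vec u])\wedge D_s\vec v.
$$
Hence $|D_s\vec w\cdot\vec R_s|\le\mu|D\vec w|$ and
$(\vec R_s\cdot\vec R_s)^{1/2}\le\lambda|D\vec w|+\mu$. The first term of $I$ is thus at
least $\frac12|D\vec w|^2-\mu^2$. By Young's inequality and the choice of $\delta$, the
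modulus of the second term is at most
$$
  4L|\vec w||\na Z|\big((2+\lambda)|D\vec w|+\mu\big)
  \le\frac L\delta|\vec w|^2|\na Z|^2+\frac14|D\vec w|^2+\mu^2.
$$
Therefore, $I\ge\frac14|D\vec w|^2-2\mu^2+2L|\vec w|^2|D\vec v|^2$. By \eqref{mu},
the integral of $n_0I$ over $\Omega\times(t_0,t_1)$ is nonnegative. This proves
\eqref{claim}.

{\em Step 4: Uniqueness.} Let the two solutions have the same initial value. For
$\lambda\le1$, the constant $c_\eta$ is absolute, so $\delta\ge1$ if $\lambda$ is below
an absolute constant $\lambda_0$. In this case, \eqref{claim} applies with $t_0=0$ and
any $t_1$.

Now let $\lambda$ be arbitrary and $\vec n_I\in\mathrm{VMO}$. Suppose that the solutions
differ, and let $[0,t_0]$ be the largest interval on which they agree. Their common value
at $t_0$ is in VMO, by assumption if $t_0=0$ and by Lemma \ref{lem.reg} if $t_0>0$. The
same lemma gives $Z\le\delta$ on some interval $(t_0,t_1)$. By \eqref{claim}, the
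solutions agree on $[t_0,t_1]$, a contradiction.
\end{proof}

\subsection{Long-time decay of the solutions}

In this subsection, only the bound \eqref{K} on the potential enters the constants.

\begin{theorem}\label{thm.long}
Every weak solution satisfies, for $1\le p<\infty$ and $t>0$,
\begin{equation}\label{Lp}
  \|\vec n(t)\|_p\le e^{-\kappa_pt}\|\vec n_I\|_p,\qquad
  \kappa_p=\frac{4\sqrt{p-1}}{(1+\sqrt{p-1})^2}-\frac{p-1}{p}K.
\end{equation}
For $p=1+4/(K+8)^2$, it holds that $\kappa_p\ge4/(K+8)$. Moreover, with an absolute
constant $c$,
\begin{equation}\label{Linfty}
  \|\vec n(t)\|_\infty\le c\big(1+(1+K)|\Omega|\big)e^{-4t/(K+8)}\|\vec n_I\|_\infty.
\end{equation}
\end{theorem}

The main ingredient is a functional inequality. For $0<h\le1$, let $E(h)$ be the largest
constant such that
$$
  \int_{\R^2}\big(|D\vec u|^2-(1-h^2)|\na|\vec u||^2\big)dx\ge E(h)\int_{\R^2}|\vec u|^2dx
$$
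for all compactly supported $\vec u\in H^1(\R^2)^3$. In the variables $z=(-u_2,u_1)$ and
$y=u_3$, with the $2\times2$ unit matrix $\mathbb I$, we have
\begin{equation}\label{zy}
  |D\vec u|^2=|\na z-y\mathbb I|^2+|\na y+z|^2+|z|^2.
\end{equation}

\begin{lemma}\label{lem.E}
It holds that $E(h)\ge 2h/(1+h)$ for $0<h\le1$, and $E(h)\ge2h-\frac43h^2-o(h^2)$ as
$h\to0$.
\end{lemma}

\begin{proof}
{\em Step 1: A pointwise bound.} Let $0\le\beta\le h$, and let $P$ be an affine function
of $\sigma=|z|^2/|\vec u|^2$. The expression
$$
  \mathcal N=\diver\big(P(\sigma)yz\big)+2\beta\det\na z
$$
has integral zero. Here $P(\sigma)yz$, set to zero at $\vec u=0$, is a $C^1$ function of
$\vec u$ that is homogeneous of degree two. So it suffices to bound
$\mathcal Q=|D\vec u|^2-(1-h^2)|\na|\vec u||^2+\mathcal N$ from below by a multiple of
$|\vec u|^2$. Both vanish a.e.\ on $\{\vec u=0\}$.

At any other point, we may multiply $\vec u$ by a constant and rotate $x$ and $z$
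simultaneously, so that $z=(\sqrt\sigma,0)$ and $y=\gamma:=\sqrt{1-\sigma}$. Write
$$
  (\pa_jz_1,\pa_jy)=r_j(\sqrt\sigma,\gamma)+\theta_j(\gamma,-\sqrt\sigma),\qquad
  X=\pa_2z_2,\quad Y=\pa_1z_2.
$$
Then $\pa_j|\vec u|=r_j$ and $\pa_j\sigma=2\sqrt\sigma\gamma\theta_j$ for $j=1,2$.
With $S=2\sigma\gamma^2P'+(1-2\sigma)P+2\beta\gamma X$, formula \eqref{zy} gives
\begin{align*}
  \mathcal Q&=h^2r_1^2+2\sqrt\sigma(\gamma P+\beta X)r_1+(\theta_1-1)^2+S\theta_1
  +(X-\gamma)^2+\sigma+\gamma PX\\
  &\phantom{xx}{}+h^2r_2^2+\theta_2^2+Y^2-2\beta(\sqrt\sigma r_2+\gamma\theta_2)Y.
\end{align*}
The second line is nonnegative, because
$\beta^2(\sqrt\sigma r_2+\gamma\theta_2)^2\le h^2r_2^2+\theta_2^2$. Minimizing the
first line over $r_1$ and $\theta_1$, we arrive at
$$
  \mathcal Q\ge\mathcal H:=(X-\gamma)^2+\sigma+\gamma PX
  -\frac{\sigma}{h^2}(\gamma P+\beta X)^2+S-\frac{S^2}{4}.
$$

{\em Step 2: The bound for all $h$.} For $P=0$ and $\beta=h$,
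$$
  \mathcal H=(1-h^2)\Big(\gamma X-\frac1{1+h}\Big)^2+\frac{2h}{1+h}\ge\frac{2h}{1+h}.
$$

{\em Step 3: The bound for small $h$.} Fix $0<\eps<4/9$ and choose
$$
  \beta=\frac h3,\qquad P=h\Big(\frac23+c_1\sigma-c_2h\Big),\qquad
  c_1=\frac49-\eps,\quad c_2=\frac29+2\eps.
$$
Put $w=X-\gamma$. Then $(\gamma P+\beta X)/h=\gamma(1+c_1\sigma-c_2h)+w/3$. Thus
$\mathcal H$ is a continuous function of $(\sigma,w,h)\in[0,1]\times\R\times[0,1]$, and
it is quadratic in $w$ with leading coefficient at least $8/9$. At $h=0$,
$$
  \mathcal H=w^2+\sigma-\sigma\Big(\gamma(1+c_1\sigma)+\frac w3\Big)^2
  \ge\sigma\bigg(1-\frac{(1-\sigma)(1+c_1\sigma)^2}{1-\sigma/9}\bigg).
$$
Since $(1-\sigma)(1+\frac49\sigma)^2<1-\sigma/9$ for $0<\sigma\le1$, this function of
$(\sigma,w)$ is positive except for a zero at $(0,0)$. Hence the minimum points of
$\mathcal H(\cdot,\cdot,h)$ tend to $(0,0)$ as $h\to0$. Near the origin, up to terms of
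third order in $(\sigma,w,h)$,
\begin{align*}
  \gamma PX&=\tfrac23h+(c_1-\tfrac23)h\sigma+\tfrac23hw-c_2h^2,\\
  \sigma-\sigma h^{-2}(\gamma P+\beta X)^2&=(1-2c_1)\sigma^2+2c_2h\sigma-\tfrac23\sigma w,\\
  S-\tfrac14S^2&=\tfrac43h+(3c_1-2)h\sigma+\tfrac23hw-(c_2+\tfrac49)h^2.
\end{align*}
Adding these terms and $w^2$, we obtain
$$
  \mathcal H-2h+\big(\tfrac43+5\eps\big)h^2
  =\big(w-\tfrac13\sigma+\tfrac23h\big)^2+2\eps\sigma^2+\eps h^2+O(|(\sigma,w,h)|^3).
$$
The quadratic form on the right is positive definite, so the right-hand side is
nonnegative near the origin. Therefore, $E(h)\ge2h-(\frac43+5\eps)h^2$ for all
sufficiently small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.long}]
{\em Step 1: $L^p$ estimates.} Let $1<p<\infty$, $\rho=|\vec n|$, and
$\rho_\eps=(\rho^2+\eps^2)^{1/2}$. We test \eqref{eq.D} with $\rho_\eps^{p-2}\vec n$.
The term with $\vec b$ vanishes. The drift term equals $\na V\cdot\na\Pi_\eps$, where
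$\Pi_\eps=\rho_\eps^{p-2}\rho^2-(\rho_\eps^p-\eps^p)/p$ is zero on $\pa\Omega$. Hence
$$
  \frac1p\frac{d}{dt}\int_\Omega\rho_\eps^p\,dx
  +\int_\Omega\rho_\eps^{p-2}\big(|D\vec n|^2+(p-2)|\na\rho_\eps|^2\big)dx
  =\int_\Omega\Pi_\eps\Delta V\,dx.
$$
The second integrand is at least $\min\{1,p-1\}\rho_\eps^{p-2}|D\vec n|^2$. It follows
that $\rho^{p-2}|D\vec n|^2$ is integrable on $\{\rho>0\}\cap\Omega_T$ and that
$\vec u=\rho^{p/2-1}\vec n\in L^2(0,T;H_0^1(\Omega))^3$. On $\{\rho>0\}$, we have
$|D\vec u|^2-|\na|\vec u||^2=\rho^{p-2}(|D\vec n|^2-|\na\rho|^2)$ and
$|\na|\vec u||^2=\frac14p^2\rho^{p-2}|\na\rho|^2$. Dominated convergence and \eqref{K}
now give, with $h=2\sqrt{p-1}/p\in(0,1]$,
\begin{equation}\label{energy}
  \frac1p\frac{d}{dt}\int_\Omega\rho^p\,dx
  +\int_\Omega\big(|D\vec u|^2-(1-h^2)|\na|\vec u||^2\big)dx
  \le\frac{p-1}{p}K\int_\Omega\rho^p\,dx.
\end{equation}
Since $|\vec u|^2=\rho^p$, we conclude that
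\begin{equation}\label{rateE}
  \|\vec n(t)\|_p\le\exp\Big(-\Big(E(h)-\frac{p-1}pK\Big)t\Big)\|\vec n_I\|_p.
\end{equation}
Lemma \ref{lem.E} yields \eqref{Lp}; the case $p=1$ is obtained in the limit. For
$p=1+a^2$ with $a=2/(K+8)$, we have $\kappa_p\ge4a(1-2a)-Ka^2=4/(K+8)$.

{\em Step 2: Smoothing.} We use the iteration of Nash \cite{Nas58}. By \eqref{energy},
all $L^p$ norms of $\tilde\rho=e^{-Kt}\rho$, $1\le p\le\infty$, are nonincreasing.
For $p\ge2$, estimate \eqref{energy} and the inequality
$\|f\|_2^4\le c\|\na f\|_2^2\|f\|_1^2$ on $\R^2$ give
$$
  \frac{d}{dt}\|\tilde\rho\|_p^p\le-2\|\na\tilde\rho^{p/2}\|_2^2
  \le-c\|\tilde\rho\|_p^{2p}\|\tilde\rho\|_{p/2}^{-p}.
$$
Thus $\|\tilde\rho(t+t')\|_p\le(ct')^{-1/p}\|\tilde\rho(t)\|_{p/2}$. We apply this with
$p=2^j$ and $t'=2^{-j}t_*$ for $j=1,2,\ldots$, where $t_*=1/(1+K)$. The result is
\begin{equation}\label{smooth}
  \|\vec n(t+t_*)\|_\infty\le c(1+K)\|\vec n(t)\|_1,\qquad t\ge0,
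\end{equation}
with an absolute constant $c$. For $t\ge t_*$, estimate \eqref{Linfty} follows from
\eqref{smooth}, \eqref{Lp}, and H\"older's inequality. For $t\le t_*$, it follows from
$\|\vec n(t)\|_\infty\le e^{Kt}\|\vec n_I\|_\infty$.
\end{proof}

\subsection{Optimality of the decay rate}

The {\em lifetime} of a weak solution is the infimum of all $\tau>0$ for which
$e^{t/\tau}\|\vec n(t)\|_\infty$ is bounded. Fix $\lambda,\lambda_D>0$. Let $\tau^*(K)$
be the supremum of the lifetimes over all domains and all data as in
Section \ref{sec.model} with $0\le C\le\lambda_D^2K$.

\begin{theorem}\label{thm.opt}
For all $K>0$,
$$
  \frac K4+1\le\tau^*(K)\le\frac K4+2.
$$
Furthermore,
$$
  \tau^*(K)=\frac K4+\frac43+o(1)\quad\mbox{as }K\to\infty,\qquad
  \tau^*(K)=1+\frac K2+O(K^{4/3})\quad\mbox{as }K\to0.
$$
\end{theorem}

For the lower bounds, we realize harmonic traps as equilibria of \eqref{eq.n0}.

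\begin{lemma}\label{lem.trap}
Let $W\ge0$ be a quadratic form on $\R^2$ with $\Delta W=K>0$. Let $\vec u\not\equiv0$ be
a bounded Lipschitz function with $e^{-W}(|\vec u|^2+|D\vec u|^2)\in L^1(\R^2)$. Then
$$
  \frac1{\tau^*(K)}\le\mathcal R:=
  \frac{\int_{\R^2}e^{-W}|D\vec u|^2dx}{\int_{\R^2}e^{-W}|\vec u|^2dx}.
$$
\end{lemma}

\begin{proof}
By approximation, we may assume that $\vec u\in C_c^\infty(\Omega)^3$ for some disc
$\Omega$. For $0<\eps<1$, the functions
$$
  V=(1-\eps)W,\qquad n_0=\eps\lambda_D^2Ke^{-V},\qquad C=(1-\eps)\lambda_D^2K+n_0
$$
form a stationary solution to \eqref{eq.n0} with $J_0=0$ and $0\le C\le\lambda_D^2K$.
Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega;n_0\,dx)$. Let $\Lambda>0$ be
the lowest eigenvalue of the quadratic form $\|D\cdot\|^2$ on $H_0^1(\Omega)^3$, with
eigenfunction $\vec\phi$. Since $\limsup_{\eps\to0}\Lambda\le\mathcal R$, it is enough
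to find a solution with lifetime at least $1/\Lambda$.

For a weak solution $\vec n=n_0\vec v$ with $\vec v(0)=\vec v_I$, equation \eqref{eq.D}
gives $\frac{d}{dt}\|\vec v\|^2=-2\|D\vec v\|^2\le-2\Lambda\|\vec v\|^2$. Together with
\eqref{smooth}, this implies that
$$
  \|\vec v(t)\|_\infty\le ce^{-\Lambda t}\|\vec v_I\|_\infty,\qquad
  \int_0^\infty\|D\vec v\|\,dt\le\sum_{j\ge0}\|\vec v(j)\|\le c\|\vec v_I\|_\infty,
$$
where $c$ does not depend on $\vec v_I$. Testing with $\vec\phi$ and using
$|\vec b|\le\lambda|\vec v|$, we find that
$$
  \Big|\frac{d}{dt}\big(e^{\Lambda t}(\vec v,\vec\phi)\big)\Big|
  =e^{\Lambda t}\big|(\vec b\wedge D_s\vec v,D_s\vec\phi)\big|
  \le c\|\vec v_I\|_\infty\|D\vec v\|.
$$
Hence $|e^{\Lambda t}(\vec v(t),\vec\phi)-(\vec v_I,\vec\phi)|\le c\|\vec v_I\|_\infty^2$
for all $t$. Let $\vec v_I$ be a small multiple of a test function that is not orthogonal
to $\vec\phi$. Then $e^{\Lambda t}\|\vec v(t)\|_\infty$ is bounded away from zero.
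\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}]
{\em Step 1: Upper bounds.} Estimate \eqref{Linfty} gives $\tau^*(K)\le K/4+2$. More
generally, \eqref{rateE} and \eqref{smooth} show that
$1/\tau^*(K)\ge E(h)-K(p-1)/p$ for every $p>1$. The choice $p=2$ yields
$1/\tau^*(K)\ge1-K/2$. For large $K$, we take $p=1+4/K^2$, so that
$h=4/K+O(K^{-3})$. By Lemma \ref{lem.E},
$$
  \frac1{\tau^*(K)}\ge\frac4K-\frac{64}{3K^2}-o(K^{-2}),
$$
that is, $\tau^*(K)\le K/4+4/3+o(1)$.

In the remaining steps, we apply Lemma \ref{lem.trap}, describing $\vec u$ by $(z,y)$
as in \eqref{zy}.

{\em Step 2: Lower bound for all $K$.} Let $\omega=K/2$, $W=\omega|x|^2/2$,
$\Lambda=2/(\omega+2)$, and $a=2-\Lambda$. Choose
$$
  y(x)=\frac1{2\pi}\int_0^{2\pi}e^{i\sqrt a(x_1\cos\theta+x_2\sin\theta)}d\theta,
  \qquad z=-\na y.
$$
The function $y$ is real and solves $\Delta y=-ay$. Therefore, by \eqref{zy},
$$
  |D\vec u|^2-\Lambda|\vec u|^2=|\na^2y|^2+(a-1)|\na y|^2-ay^2.
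$$
Let $\langle\cdot\rangle$ be the mean with respect to the weight $e^{-W}$, let
$\xi=a/\omega$, and let $I_j$ be the modified Bessel functions. The Fourier transform of
the Gaussian gives
$$
  \langle|\na^jy|^2\rangle
  =\frac{a^j}{2\pi}\int_0^{2\pi}e^{-\xi(1-\cos\theta)}\cos^j\theta\,d\theta
  =a^je^{-\xi}I_0^{(j)}(\xi),\qquad j=0,1,2.
$$
Since $I_0'=I_1$ and $I_0''=I_0-I_1/\xi$, we obtain
$$
  \big\langle|D\vec u|^2-\Lambda|\vec u|^2\big\rangle
  =\frac{a\omega e^{-\xi}}{\omega+2}\big(I_0(\xi)-(\omega+1)I_1(\xi)\big).
$$
The Tur\'an-type inequality $I_1^2\ge I_0I_2$ on $(0,\infty)$ \cite{ThNa51} and the
identity $I_2=I_0-2I_1/\xi$ show that $R=I_1(\xi)/I_0(\xi)$ satisfies
$R^2+2R/\xi\ge1$. As $2/\xi=\omega+1-1/(\omega+1)$, this means $R\ge1/(\omega+1)$.
We conclude that $\mathcal R\le\Lambda=4/(K+4)$.

{\em Step 3: Lower bound for large $K$.} Keep the same $W$, and put $r=|x|$,
$\eps=4/K$, and $\mu=1-2\eps/3$. For $z=\sin(\mu r)x/r$ and $y=\cos(\mu r)$, we have
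$|\vec u|=1$ and, uniformly in $r$,
\begin{align*}
  |D\vec u|^2&=(\mu-1)^2+\Big(\frac{\sin\mu r}{r}-\cos\mu r\Big)^2+\sin^2\mu r\\
  &=\tfrac49\eps^2+\tfrac19(r^2-2\eps)^2+(1-\tfrac43\eps)r^2-\tfrac13r^4+O(\eps^3+r^6).
\end{align*}
Because $\langle r^{2j}\rangle=j!\,\eps^j$, it follows that
$\mathcal R=\eps-\frac43\eps^2+O(\eps^3)$. Thus $\tau^*(K)\ge K/4+4/3-O(1/K)$.

{\em Step 4: Lower bound for small $K$.} Let $W=Kx_1^2/2$ and $\vec u=e^{W/2}\vec\psi$,
where $\vec\psi$ has the components $(z,y)=(-\na y,y)$ with $y\in C_c^\infty(\R^2)$.
Integration by parts and \eqref{zy} give
$$
  \int_{\R^2}e^{-W}|D\vec u|^2dx=\int_{\R^2}\Big((\Delta y+y)^2
  +\Big(1-\frac K2+\frac{K^2x_1^2}{4}\Big)|\vec\psi|^2\Big)dx.
$$
Choose $y=\chi(K^{1/3}x_1,K^{2/3}x_2)\cos x_2$ with a fixed
$0\not\equiv\chi\in C_c^\infty(\R^2)$. On the support of $y$, which has area $O(1/K)$,
both $(\Delta y+y)^2$ and $K^2x_1^2$ are $O(K^{4/3})$. Since $\int y^2dx\ge c/K$, we get
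$\mathcal R=1-K/2+O(K^{4/3})$. This matches Step 1.
\end{proof}

\section{Analysis for the second model}\label{sec.second}

We consider the model QSDE2 of \cite[Section 2.4]{ZaJu13} with a constant polarization
$\zeta\in(0,1)$ and a constant unit vector $\vec\omega$. It is coupled to the Poisson
equation in \eqref{eq.n0} and supplemented by \eqref{bic}. We only use that
$N=(n_0,\vec n)$ solves a system of the form
\begin{equation}\label{eq.2}
\begin{aligned}
  &\pa_tN=\pa_s\big(\mathbb A\pa_sN+(0,\vec b\wedge\pa_s\vec n)+f_s\big)+g,\\
  &|f_s|\le c(1+|\na V|)|N|,\qquad |g|\le c|\na N|+c(1+|\na V|)|N|,
\end{aligned}
\end{equation}
with the symmetric positive definite matrix
$$
  \mathbb A=\frac1{1-\zeta^2}\begin{pmatrix}1&-\zeta\vec\omega^\top\\
  -\zeta\vec\omega&\vec\omega\otimes\vec\omega
  +\sqrt{1-\zeta^2}\,(I-\vec\omega\otimes\vec\omega)\end{pmatrix}.
$$
The particle density diffuses faster than the spin components orthogonal to
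$\vec\omega$. At a sharp maximum, it therefore drops below $|\vec n|$.

\begin{proposition}\label{prop.second}
Let $n_D=1$, $V_D=0$, and $C\in L^\infty(\Omega)$. For every sufficiently small $T>0$,
there are smooth initial data $N_I=(n_I^0,\vec n_I)$ with the following properties.
They equal $(1,0)$ near $\pa\Omega$, they satisfy $n_I^0\ge1$ and
$\sup_\Omega|\vec n_I|/n_I^0<1$, and the model QSDE2 has no solution on $(0,T)$ with
$N-N_I\in\W^4$ and $|\vec n|\le n_0$.
\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. Let $\vec\nu$ be a unit vector orthogonal to
$\vec\omega$, and let $\chi\in C_c^\infty(\Omega;[0,1])$ equal one near $0$. Fix a
nonnegative $\varphi\in C_c^\infty(B_1)$, $\varphi\not\equiv0$, and set
$$
  \eps=T^{1/3},\quad\varphi_\eps(x)=\varphi(x/\eps),\quad n_I^0=1+\varphi_\eps,\quad
  \vec n_I=(1-\eps^2)\chi n_I^0\vec\nu.
$$
These data are bounded in $H^1(\Omega)\cap L^\infty(\Omega)$ uniformly in $\eps$.
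Suppose that a solution with $|\vec n|\le n_0$ exists, and put $W=N-N_I$. Elliptic
regularity and Ladyzhenskaya's inequality give
$$
  \|\na V\|_8\le c(1+\|W\|_2),\qquad\|N\|_4^2\le c(1+\|W\|_2\|\na W\|_2).
$$
Testing \eqref{eq.2} with $W$ and applying Young's inequality, we obtain
$\frac{d}{dt}\|W\|_2^2+c_0\|\na W\|_2^2\le c(1+\|W\|_2^2)^3$ with constants independent
of $\eps$. Since $W(0)=0$ and $T$ is small,
\begin{equation}\label{est.W}
  \sup_{(0,T)}\|W\|_2\le c\sqrt T,\qquad\int_0^T\big(1+\|\na N\|_2\big)dt\le cT.
\end{equation}

Let $\xi=(1,-\vec\nu)$, so that $\xi\cdot N\ge0$. We test \eqref{eq.2} with
$\varphi_\eps\xi$:
\begin{align*}
  0\le\int_\Omega\varphi_\eps\,\xi\cdot N(T)\,dx
  &=\int_\Omega\varphi_\eps\,\xi\cdot N_I\,dx
  +T\int_\Omega\Delta\varphi_\eps\,\xi\cdot\mathbb AN_I\,dx\\
  &\phantom{xx}{}+\int_{\Omega_T}\big(\Delta\varphi_\eps\,\xi\cdot\mathbb AW
  +\pa_s\varphi_\eps\,\vec\nu\cdot(\vec b\wedge\pa_s\vec n)\big)dxdt\\
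  &\phantom{xx}{}+\int_{\Omega_T}\xi\cdot(\varphi_\eps g-f_s\pa_s\varphi_\eps)\,dxdt.
\end{align*}
The first term on the right is $O(\eps^4)$. On the support of $\varphi_\eps$, we have
$\xi\cdot\mathbb AN_I=(\gamma_0+(1-\zeta^2)^{-1/2}\eps^2)n_I^0$, where
$\gamma_0=(1-\zeta^2)^{-1}-(1-\zeta^2)^{-1/2}>0$. So the second term equals
$-T(\gamma_0+O(\eps^2))\int|\na\varphi|^2dx$.

Next, $|\vec\nu\wedge\vec b|\le2\lambda|W|$. This is clear where $|W|\ge1/2$. Elsewhere
$n_0\ge1/2$, and it follows from $\vec\nu\wedge\vec n_I=0$. Since
$\|\Delta\varphi_\eps\|_2+\|\na\varphi_\eps\|_\infty\le c/\eps$, the third term is
$O(T^{3/2}/\eps)$ by \eqref{est.W}. Finally,
$\|\varphi_\eps\|_2+\|\na\varphi_\eps\|_{4/3}\le c\sqrt\eps$ and
$\|g\|_2+\|f_s\|_4\le c(1+\|\na N\|_2)$, so the last term is $O(\sqrt\eps\,T)$.
Dividing by $T=\eps^3$, we arrive at
$$
  0\le-\gamma_0\int_{\R^2}|\na\varphi|^2dx+O(\sqrt\eps),
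$$
which is false for small $\eps$.
\end{proof}

\end{document}
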